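\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\capa}{cap}

\title[Hessian equations with densities close to $L^1$]{Complex Hessian equations on compact Hermitian manifolds with densities close to $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the complex $m$-Hessian equation, $2\le m<n$, on any compact Hermitian manifold of dimension $n$ for nonnegative densities in $L^p$, $p>1$, and more generally in $L\log^aL$, $a>m-1$. The exponent $m-1$ is optimal. In particular, unlike in the K\"ahler case, the equation may have no solution for an integrable density.
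\end{abstract}

\maketitle

\section{Introduction}

Yau's solution of the Monge-Amp\`ere equation on compact K\"ahler manifolds \cite{Y} was carried over to rough data by Ko\l odziej \cite{K98} and to Hermitian manifolds by Tosatti and Weinkove \cite{TW}. The theory of the Hessian equation
\begin{equation}\label{eq}
 H_m(u):=(\omega+dd^cu)^m\wedge\omega^{n-m}=cf\omega^n
\end{equation}
has followed the same path. Here $(X,\omega)$ is a compact connected Hermitian manifold of dimension $n$, and the unknowns are an $(\omega,m)$-subharmonic function $u$ and a constant $c>0$. For smooth $f>0$ there is a smooth solution, by Dinew-Ko\l odziej \cite{DK17} in the K\"ahler case and by Sz\'ekelyhidi \cite{Sz} and Zhang \cite{Zh} in general. Ko\l odziej and Nguyen \cite{KN}, extending \cite{DK14}, found continuous solutions for $f\in L^p$, $p>n/m$. Later Guedj and Lu \cite{GL} allowed degenerate forms, Xu \cite{Xu} proved H\"older continuity, and Fang \cite{Fa} reached Orlicz spaces such as $L^{n/m}\log^aL$, $a>n$.

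Below the exponent $n/m$ solutions are in general unbounded. On K\"ahler manifolds they still exist for all $f\in L^1$, by Lu and Nguyen \cite{LN} (see \cite{PSWZ} for big classes). That theory rests on the invariance of the total mass of $H_m(u)$, which fixes $c$. On Hermitian manifolds the invariance is lost (Monge-Amp\`ere masses can even be unbounded \cite{XZ}), and the constants attached to smooth approximations of $f$ might tend to zero. As far as we know, no integrability condition weaker than $L^{n/m}$ has been shown to prevent this.

We prove that every $p>1$ is enough, and we locate the threshold in the logarithmic scale. Call an $(\omega,m)$-subharmonic function $u$ a \emph{weak solution} of \eqref{eq} if both of the following hold.
\begin{itemize}
\item[(a)] There are smooth $(\omega,m)$-subharmonic functions $u_j\to u$ in $L^1$ such that $H_m(u_j)/\omega^n\to cf$ in $L^1$.
\item[(b)] For \emph{every} sequence of smooth $(\omega,m)$-subharmonic functions $\vp_l$ decreasing to $u$, the measures $H_m(\vp_l)$ converge weakly to $cf\omega^n$.
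\end{itemize}
The first condition is modelled on Trudinger's definition \cite{Tr}, and the second on those of Cegrell \cite{Ce} and B\l ocki \cite{Bl}. Sequences as in (b) always exist \cite[Lemma 3.20]{KN}, and for continuous $u$ condition (b) is the meaning given to \eqref{eq} in \cite{KN}. Put
\[
 \Psi_b(t)=t\,\log^{m-1}(e+t)\,\big(\log\log(e^e+t)\big)^b .
\]

\noindent{\bf Theorem A.} {\em Let $2\le m<n$. Suppose that $f\geq0$, $\int_Xf\omega^n>0$ and $\Psi_b(f)\in L^1$ for some $b>m-1$. This holds if $f\in L^p$, $p>1$, or $f\in L\log^aL$, $a>m-1$. Then \eqref{eq} has a weak solution $u$ for some $c>0$. If $f\in L^p$ with $1<p\le n/m$, then $u\in L^q$ for all $q<nmp/(n-mp)$.}

\medskip
\noindent{\bf Theorem B.} {\em Let $2\le m<n$. There are a compact Hermitian manifold of dimension $n$ and a function $f>0$ on it, with $\Psi_b(f)\in L^1$ for all $b<-2m$, such that for no $c>0$ is there a function satisfying {\rm(a)}. In fact \eqref{eq} has no subsolution, either in the distributional or in the viscosity sense.}
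\medskip

Thus solvability for all densities in $L\log^aL$ on all compact Hermitian manifolds holds for $a>m-1$ and fails for $a<m-1$. The case $a=m-1$ is decided only up to powers of $\log\log f$. The constant in Theorem~A is the largest one that admits a subsolution (Proposition~\ref{const}). We make no claim about uniqueness of $u$.

As in \cite{GL,Fa}, the constant $c$ is controlled by a global subsolution. We glue it from local solutions. The obstacle is that singularities of these may travel far from the support of the density, along subvarieties of codimension less than $m$. Theorem~\ref{key} shows that this does not happen if the density is at most $e^L$ and has mass at most $L^{1-m}$. The proof combines the doubling of variables of Ishii and Lions \cite{IL} with a barrier for sets whose projections to $\bC^{n-m+1}$ are small. A different estimate with a logarithmic loss is the main step in the proof of B\l ocki's integrability conjecture in \cite{PSWZ}. The examples are torus bundles similar to Nakamura's solvmanifolds \cite{Na}.

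\section{Estimates in a ball of $\bC^n$}\label{S2}

In this section we study a Dirichlet problem in the unit ball for a metric close to the Euclidean one. We begin with a pointwise property of the positive cone and with the barriers. Next come integral estimates and a crude modulus of continuity. They are put together in the last subsection.

\subsection{The positive cone}

We write $dd^c=i\partial\bar\partial$ and identify real $(1,1)$-forms with Hermitian forms, so that $\beta=dd^c|z|^2$ is the form $|\xi|^2$. Let $S_k$ be the elementary symmetric polynomials, $S_{k;1}=S_k|_{\lambda_1=0}$, and $\Gamma_m=\{S_1>0,\dots,S_m>0\}\subset\mathbb R^n$. Let $\Gamma_m(\omega)$ be the cone of forms whose eigenvalues with respect to $\omega$ lie in $\Gamma_m$. We put
\[
 \sigma(\gamma)=\gamma^m\wedge\omega^{n-m}/\omega^n,\qquad
 \gamma\succeq\gamma'\iff\gamma-\gamma'\in\overline{\Gamma_m(\omega)} .
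\]
The usual inequality $\gamma\geq\gamma'$ implies $\gamma\succeq\gamma'$. By G\aa rding \cite{Ga} the cone is convex, $\sigma^{1/m}$ is concave on it, and $\gamma_1\wedge\dots\wedge\gamma_m\wedge\omega^{n-m}\geq0$ if all $\gamma_i\succeq0$. Moreover, for $\gamma,\gamma'\succeq0$,
\begin{equation}\label{garding}
 \gamma'\wedge\gamma^{m-1}\wedge\omega^{n-m}\geq\sigma(\gamma')^{\frac1m}\sigma(\gamma)^{1-\frac1m}\omega^n,
 \qquad \sigma(\gamma+\gamma')\geq\sigma(\gamma)+\sigma(\gamma').
\end{equation}
If $\gamma\geq0$, then $\sigma(\gamma)\geq(\gamma^n/\omega^n)^{m/n}$. We also use \cite[Lemma 2.3]{KN}: if $\gamma\succeq0$, $k\le m-1$ and $T$ is an $(n-k,n-k)$-form, then
\begin{equation}\label{KN}
 |\gamma^k\wedge T|\le C_n|T|_\omega\,\gamma^k\wedge\omega^{n-k}.
\end{equation}
By $\max_\tau$ we denote a regularized maximum, with $\max_\tau(a,b)=\max(a,b)$ for $|a-b|\geq\tau$. It preserves the conditions $dd^cv\succeq0$ and $\omega+dd^cv\succeq0$.

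The next lemma is an integrated form of an inequality familiar from the gradient estimate of Chou and Wang \cite{CW}.

\begin{lem}\label{cone}
Let $\gamma\succeq0$ at a point, and let $e$ be an $\omega$-unit vector with $\gamma(e)=-\kappa<0$. If $\Pi$ is the $\omega$-orthogonal projection onto $e^\perp$, then $\Pi^*\gamma\succeq(\kappa/n)\,\omega$.
\end{lem}

\begin{proof}
By continuity we may assume $\gamma\in\Gamma_m(\omega)$. Let $(0,\lambda')$ be the eigenvalues of $\Pi^*\gamma$. Averaging $\gamma$ with its reflection in $e^\perp$ shows that $(-\kappa,\lambda')\in\Gamma_m$. For $0\le t\le\kappa$ set $\lambda(t)=(t-\kappa,\lambda')-\frac tn(1,\dots,1)$. As long as $\lambda(t)\in\Gamma_m$ we have $S_{m-1}=S_{m-1;1}+\lambda_1S_{m-2;1}\le S_{m-1;1}$, because $\lambda_1<0$. Hence
\[
 \frac d{dt}S_m(\lambda(t))=S_{m-1;1}-\frac{n-m+1}{n}S_{m-1}\geq0 .
\]
Since $S_m=0$ on $\partial\Gamma_m$, the path stays in $\Gamma_m$. Take $t=\kappa$.
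\end{proof}

\subsection{Barriers and doubling of variables}

Let $B_r$ be the ball of radius $r$ about $0$, $B=B_1$ and $\rho=|z|^2-1$. For the rest of Section~\ref{S2} the smooth metric $\omega$ satisfies
\begin{equation}\label{flat}
 \|\omega-\beta\|_{C^2(\bar B)}\le\ve_0,
\end{equation}
where $\ve_0=\ve_0(n)$ is small. In particular $\beta/2\le\omega\le2\beta$ and $1/2\le\sigma(\beta)\le2$. The constants $c,C>0$ depend only on $n$, unless a parameter is indicated.

Given a smooth $F>0$ on the closed unit ball of $\bC^d$, there is a smooth plurisubharmonic $\phi$, vanishing on the boundary, such that
\begin{equation}\label{MA}
 \det(\phi_{i\bar j})=F,\qquad\|\phi\|_\infty\le C_q\|F\|_q^{1/d}\quad(q>1),
\end{equation}
see \cite{CKNS,K98}. So, for a compact set $K$ of measure $|K|<\tau$, we can arrange
\begin{equation}\label{MAK}
 \det(\phi_{i\bar j})\geq1\ \text{ on }K,\qquad-C\tau^{1/2d}\le\phi\le0 .
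\end{equation}
The use of such functions for Hessian equations goes back to \cite{DK14}. Below $\pi$ runs over the coordinate projections $\bC^n\to\bC^{n-m+1}$.

\begin{lem}\label{barrier}
Let $K\subset\bar B$ be compact, with $|\pi(K)|<\tau\le1$ for every $\pi$. Then there is a smooth plurisubharmonic $\phi$ on $\bar B$ such that $-C\tau^{1/2n}\le\phi\le0$ and $dd^c\phi\succeq\omega$ on $K$.
\end{lem}

\begin{proof}
Let $\phi_\pi$ be given by \eqref{MAK} for $\pi(K)$, and put $\phi=\sum\phi_\pi\circ\pi$. Fix $x\in K$. Each $dd^c\phi_\pi$ has an eigenvalue $\geq1$ at $\pi(x)$. Let $V\subset\bC^n$ be a subspace of dimension $n-m+1$. By the Cauchy-Binet formula some $\pi|_V$ has an inverse of norm at most $C$. Thus $V$ contains a unit vector $\xi$ with $dd^c\phi(\xi)\geq c$. By the min-max principle the semipositive form $dd^c\phi(x)$ has $m$ eigenvalues $\geq c$. The vector $(1,\dots,1,0,\dots,0)$ with $m$ ones lies in the open cone $\Gamma_m$, so $dd^c\phi(x)\succeq c'\omega$. Divide $\phi$ by $c'$.
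\end{proof}

For $x,y\in\bar B$ the square roots of the matrices of $\omega$ give a complex linear map $P=P_{x,y}$ with
\[
 P^*\omega(y)=\omega(x),\qquad|P-I|\le C\ve_0|x-y| .
\]
Then $P^*$ sends the cone at $y$ to the cone at $x$. Suppose that a $C^2$ function of the form $v(y)-v(x)-h(y-x)+b(x)$ has a local maximum at $(x,y)$, and let $Q$ be any complex linear map. Restricting the function to the points $(x+\xi,y+Q\xi)$ we get
\begin{equation}\label{double}
 dd^cv(x)\geq Q^*dd^cv(y)-(Q-I)^*dd^ch(y-x)+dd^cb(x).
\end{equation}

\subsection{An auxiliary Dirichlet problem}

Fix $L\geq1$ and $g\in C_c^\infty(B_{1/4})$ with
\begin{equation}\label{data}
 0\le g\le e^L,\qquad\int_Bg\,\omega^n\le\delta:=L^{1-m}.
\end{equation}
Consider the problem
\begin{equation}\label{dir}
 dd^cw\in\Gamma_m(\omega),\qquad\sigma(dd^cw)=\sigma(\beta)+g,\qquad w|_{\partial B}=0 .
\end{equation}
By Collins and Picard \cite[Theorem 1.1]{CP}, such a problem with smooth positive right hand side has a solution in $C^\infty(\bar B)$ once it has a smooth admissible subsolution with the same boundary values. Here $A\rho$ is one, where $A=3e^L$. The maximum principle gives $A\rho\le w\le\rho$. We put
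\[
 u=w-\rho\le0,\qquad\cL v=dd^cv\wedge\beta^{m-1}\wedge\omega^{n-m}/\beta^n .
\]
The coefficients of $\cL$ are $C^2$-close to those of a multiple of the Laplacian. So its Green function in $B$ obeys the classical bounds (see \cite{Wi})
\begin{equation}\label{green}
 0\le G(x,\zeta)\le C|x-\zeta|^{2-2n},\qquad|\nabla_xG(x,\zeta)|\le C|x-\zeta|^{1-2n}.
\end{equation}
Thanks to the term $\sigma(\beta)$ in \eqref{dir}, the first estimate below is linear in $\delta$.

\begin{lem}\label{mass}
{\rm(i)} $\cL u\geq0$ and $\int_B|u|+\int_B|\rho|\,\cL u\le C\delta$.

{\rm(ii)} If $\psi\in C^\infty(\bar B)$, $dd^c\psi\succeq0$ and $-1\le\psi\le0$, then for $t>0$
\[
 \int_{\{u<-2t\}}|\rho|\,\sigma(dd^c\psi)\,\omega^n\le\delta t^{-m}.
\]

{\rm(iii)} $\|u\|_\infty\le C_s\|g\|_s^{1/m}$ for $s>n/m$.
\end{lem}

\begin{proof}
The form $\Theta=dd^c(\rho\,\omega^{n-m})$ differs from $\omega^{n-m+1}$ by $O(\ve_0)$. By \eqref{KN}, $\gamma^{m-1}\wedge\Theta\geq\frac12\gamma^{m-1}\wedge\omega^{n-m+1}$ for $\gamma\succeq0$. Let $w'\geq w$ be smooth, with $dd^cw'\succeq0$ and $w'=0$ on $\partial B$. Put $\gamma_s=dd^c(sw'+(1-s)w)$. Both $\rho$ and $w'-w$ vanish on $\partial B$, so integration by parts gives
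\begin{equation}\label{mono}
 \int_B|\rho|\big(\sigma(dd^cw)-\sigma(dd^cw')\big)\omega^n
 =m\int_0^1\!\!\int_B(w'-w)\,\gamma_s^{m-1}\wedge\Theta\,ds\geq0 .
\end{equation}

(i) The inequality $\cL u\geq0$ follows from \eqref{garding}. For $w'=\rho$ the left hand side of \eqref{mono} is at most $\delta$, and $\gamma_s^{m-1}\wedge\Theta\geq cs^{m-1}\beta^n$. This bounds $\int|u|$. Finally $\int|\rho|\cL u\,\beta^n=\int|u|\,\beta^{m-1}\wedge\Theta$.

(ii) Put $\chi=\rho+t\psi-t$. Apply \eqref{mono} to $w'=\max_\tau(w,\chi-\tau)$ and let $\tau\to0$. We obtain
\[
 \int_{\{w<\chi\}}|\rho|\,\sigma(dd^c\chi)\,\omega^n\le\int_{\{w<\chi\}}|\rho|\,(\sigma(\beta)+g)\,\omega^n .
\]
Now use $\sigma(dd^c\chi)\geq\sigma(\beta)+t^m\sigma(dd^c\psi)$ and $\{u<-2t\}\subset\{w<\chi\}$.

(iii) If $F>Cg^{n/m}$ in \eqref{MA}, then $\rho+\phi$ is a subsolution of \eqref{dir}, so $u\geq\phi$.
\end{proof}

We also need a modulus of continuity with polynomial dependence on $\sup g$. The exponent is irrelevant. Sup-convolutions were used for H\"older estimates of this kind by Cheng and Xu \cite{CX}; see also \cite{Xu}.

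\begin{lem}\label{holder}
$|u(x)-u(y)|\le Ce^{2L}|x-y|^{1/8n}$ for $x,y\in\bar B$.
\end{lem}

\begin{proof}
We prove this for $w=-\int G\,\cL w$. We have $\cL w\geq0$. Since $|w|\le A$ in $B$ and $|\nabla w|\le2A$ on $\partial B$, Stokes' theorem gives $\int\cL w\le CA$. By \eqref{green}, $G(x,\zeta)-G(y,\zeta)\le C\ell|x-\zeta|^{1-2n}$ if $|x-y|\le\ell$. Therefore
\begin{equation}\label{L1}
 \int_B\Big(\max_{|y-x|\le\ell}w(y)-w(x)\Big)dx\le CA\ell .
\end{equation}
Let $W_\ve(x,y)=w(y)-w(x)-|x-y|^2/\ve^2$ and $D(\ve)=\max_{\bar B\times\bar B}W_\ve\in[0,A]$. For $0<\ve\le1$ set $\ell=\ve\sqrt A$, $t=3A^2\sqrt\ve$ and $K=\{x:\max_yW_\ve(x,y)\geq t\}$. Note that $W_\ve(x,y)\geq0$ implies
\[
 |x-y|\le\ell,\qquad\tfrac34|x-y|^2/\ve^2\le D(2\ve).
\]
By \eqref{L1}, $|K|\le C\sqrt\ve$. So \eqref{MAK} provides a plurisubharmonic $\phi$ with $\sigma(dd^c\phi)>A$ on $K$ and $-CA\ve^{1/4n}\le\phi\le0$. We claim that
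\[
 W_\ve(x,y)+\phi(x)+\tfrac14D(2\ve)\rho(x)<t\quad\text{on }\bar B\times\bar B .
\]
Otherwise take a maximum point $(x,y)$. Then $W_\ve(x,y)\geq t$ and $x\in K$. Since $2A\operatorname{dist}(x,\partial B)\geq-w(x)\geq t>2A\ell$, both points lie in $B$. By \eqref{double} with $Q=P$,
\[
 dd^cw(x)\geq P^*dd^cw(y)+dd^c\phi(x)+\big(\tfrac14-C\ve_0^2\big)D(2\ve)\beta\succeq dd^c\phi(x).
\]
This contradicts $\sigma(dd^cw)\le A$, and the claim follows.

Hence $D(\ve)\le\frac14D(2\ve)+CA^2\ve^{1/4n}$, which is trivially true also for $\ve>1$. Iteration gives $D(\ve)\le CA^2\ve^{1/4n}$. It remains to take $\ve=|x-y|^{1/2}$.
\end{proof}

Write $u_r(x)=\max_{\bar B(x,r)}u$. Since $\cL u\geq0$, this maximum is attained on the sphere.

\begin{lem}\label{good}
Let $0<r\le1/100$ and $\lambda\geq\delta$. There is a compact set $K\subset\bar B_{5/8}$ such that $|\pi(K)|\le C\delta\lambda^{-1}r^{4-2m}$ for every $\pi$, and for $x\in\bar B_{5/8}\setminus K$
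\[
 -u_r(x)\le C_1\lambda\log(1/r),\qquad u_{3r}(x)-u_r(x)\le C_1\lambda .
\]
\end{lem}

\begin{proof}
Let $\nu$ be the measure with density $\mathbf 1_{B_{7/8}}\cL u$. By Lemma~\ref{mass} its mass is at most $C\delta$. Write $u=h-\int G\,d\nu$. Then $u\le h\le0$, and $\cL h=0$ in $B_{7/8}$. Interior estimates give $\|h\|_{C^1(B_{3/4})}\le C\int|u|\le C\delta$. Let $K$ be the set of $x\in\bar B_{5/8}$ such that
\[
 \nu(B(x,s))\geq\lambda r^{2m-4}s^{2(n-m+1)}\quad\text{for some }s\in[r,4].
\]
It is compact, and the Vitali covering lemma yields the bound for $|\pi(K)|$.

Let $x\notin K$, and let $\bar u$, $\bar G(\zeta)$ be the means of $u$, $G(\cdot,\zeta)$ over $B(x,r)$. By \eqref{green}, for $|y-x|\le3r$,
\[
 \bar G(\zeta)\le C(r+|x-\zeta|)^{2-2n},\qquad\bar G(\zeta)-G(y,\zeta)\le Cr(r+|x-\zeta|)^{1-2n}.
\]
We integrate these using $\int(r+|x-\zeta|)^{-j}d\nu\le C\int_r^4\nu(B(x,s))s^{-j-1}ds$, and find
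\[
 -\bar u\le C\delta+C\lambda\int_r^4\Big(\frac rs\Big)^{2m-4}\frac{ds}s,\qquad
 u(y)-\bar u\le C\delta+C\lambda\int_r^4\Big(\frac rs\Big)^{2m-3}\frac{ds}s .
\]
The lemma follows, as $m\geq2$ and $\bar u\le u_r(x)$.
\end{proof}

\subsection{The estimate away from the support}

\begin{thm}\label{key}
Under the assumptions \eqref{flat} and \eqref{data}, the solution of \eqref{dir} satisfies $w\geq-C$ on $\partial B_{1/2}$, where $C$ depends only on $n$.
\end{thm}

\begin{proof}
Let $N=6n$ and $d(z)=\frac18-\big||z|-\frac12\big|$. Let $x_0$ maximize $d^N|u|$ on $\{d\geq0\}$. Put
\[
 M=|u(x_0)|,\qquad R=d(x_0)/2,\qquad Z=MR^N,\qquad U=\bar B(x_0,R).
\]
It is enough to bound $Z$. We shall fix a small $\eta=\eta(n)$ and reach a contradiction when $Z$ is large in terms of $\eta$. The constants $c,C$ do not depend on $\eta$. Note that $M\geq Z$. On $U$ we have $u\geq-2^NM$, and also $g=0$, so $\sigma(dd^cw)\le2$. Consequently, for small $\eta$, an inequality of the form
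\begin{equation}\label{absurd}
 dd^cw(x)\succeq(c/\eta-C)\,MR^{-2}\,\omega
\end{equation}
cannot hold at any $x\in U$.

\smallskip
{\bf Step 1: the parameters.} Set
\[
 a=\eta M/L,\qquad r=\eta R/\sqrt L,\qquad s_0=re^{-C_2L},
\]
where $C_2\geq1$ is chosen, by Lemma~\ref{holder}, so that $|u(x)-u(y)|\le1$ for $|x-y|\le s_0$. From $1\le Z\le3e^LR^N$ we get $\log(1/r)\le CL\log(1/\eta)$. Apply Lemma~\ref{good} with $\lambda=a/(5C_1)$, which exceeds $1/L\geq\delta$ for large $Z$. For small $\eta$ it gives
\begin{equation}\label{offK}
 u_r(x)\geq-M/8,\qquad u_{3r}(x)-u_r(x)\le a/5\qquad(x\in U\setminus K).
\end{equation}
Since $\delta=L^{1-m}$, the powers of $L$ cancel in the bound for the projections:
\[
 |\pi(K)|\le C_\eta M^{-1}R^{4-2m}\le C_\eta R^{4n}/Z .
\]
Lemma~\ref{barrier} gives $\phi$ with $|\phi|\le C_\eta R^2Z^{-1/2n}$. Define
\[
 b(x)=MR^{-2}\big(\eta^{-1}\phi(x)-2^N|x-x_0|^2\big)\le0 .
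\]
Then $b-u\le0$ on $\partial U$, and $b(x_0)\geq-M/8$ for large $Z$. Furthermore
\begin{equation}\label{b}
 dd^cb\geq-CMR^{-2}\omega\ \text{ on }U,\qquad dd^cb\succeq(1/\eta-C)MR^{-2}\omega\ \text{ on }K .
\end{equation}

\smallskip
{\bf Step 2: an interior maximum.} The maximum of $b-u$ over $U$ is at least $7M/8$, so it is attained at an interior point $x_1$. There $dd^cw\geq dd^cb$. As \eqref{absurd} is impossible, $x_1\notin K$. By \eqref{offK} there is $y_1$ with $|y_1-x_1|=r$ and $u(y_1)\geq-M/8$.

The function
\[
 \vp(s)=a\Big(\log\frac s{s_0}+1-\frac s{4r}\Big)+2^NM\Big(\frac sr-2\Big)_+^3
\]
is positive, increasing and of class $C^2$ on $[s_0,3r]$. For small $\eta$ we have $\vp(r)\le a(C_2L+1)\le M/4$. Consider
\[
 \Phi(x,y)=u(y)-u(x)-\vp(|y-x|)+b(x),\qquad x\in U,\quad s_0\le|y-x|\le3r .
\]
We have $\Phi(x_1,y_1)\geq M/2>1$. On the other hand $\Phi\le0$ if $x\in\partial U$ or $|y-x|=3r$, and $\Phi\le1$ if $|y-x|=s_0$. So $\Phi$ has its maximum at an interior point $(x,y)$.

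Put $s=|y-x|$ and $h(z)=\vp(|z|)$. The form $dd^ch(y-x)$ has the eigenvalue $\frac14(\vp''+\vp'/s)$ on the line $\bC(y-x)$, and $\vp'/2s$ on its orthogonal complement. Both are bounded in absolute value by $CM/s^2$. By \eqref{double}, for $|Q|\le C$,
\begin{equation}\label{atmax}
 dd^cw(x)\geq Q^*dd^cw(y)-(Q-I)^*dd^ch(y-x)+dd^cb(x)-C\omega .
\end{equation}

\smallskip
{\bf Step 3: the contradiction.} If $x\in K$, then \eqref{atmax} with $Q=P$ and \eqref{b} give \eqref{absurd}.

Suppose that $x\notin K$. Compare $(x,y)$ with $(x,y')$, where $|y'-x|=r$ and $u(y')=u_r(x)$. By \eqref{offK}, $\vp(s)-\vp(r)\le a/5<\vp(2r)-\vp(r)$, so $s<2r$. Therefore
\[
 \frac14\Big(\vp''+\frac{\vp'}s\Big)=-\frac a{16rs}\le-\frac M{32\,\eta R^2}.
\]
Varying $y$ alone we see that $dd^cw(y)\le\beta+dd^ch(y-x)$. Let $\gamma=P^*dd^cw(y)\succeq0$, and let $e$ be an $\omega(x)$-unit vector proportional to $P^{-1}(y-x)$. Then $\gamma(e)\le-cM/(\eta R^2)$. With $\Pi$ as in Lemma~\ref{cone} and $Q=P\Pi$ we get
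\[
 Q^*dd^cw(y)=\Pi^*\gamma\succeq\frac{cM}{n\eta R^2}\,\omega .
\]
The vectors $(Q-I)\xi$ and $(P-I)\xi$ differ by an element of $\bC(y-x)$, and on this eigenline $dd^ch$ is negative. Hence
\[
 dd^ch\big((Q-I)\xi\big)\le\frac{\vp'}{2s}\,|(P-I)\xi|^2\le CM|\xi|^2 .
\]
Now \eqref{atmax} and \eqref{b} give \eqref{absurd} once more. Thus $Z$ is bounded.
\end{proof}

\section{The equation on a compact Hermitian manifold}

We now glue the local solutions into global subsolutions and deduce Theorem~A. The examples are given at the end. We write $\omega_u=\omega+dd^cu$, so a smooth $u$ is $(\omega,m)$-subharmonic when $\omega_u\succeq0$. Non-smooth $(\omega,m)$-subharmonic functions are those of \cite{KN}, with the usual convention that they equal their essential upper limit at each point. Those with $\sup_Xu=0$ form a relatively compact family in $L^1$, whose limits are again $(\omega,m)$-subharmonic \cite[Lemma 3.3]{KN}. Constants may now depend on $(X,\omega)$.

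\subsection{Global subsolutions}

For a Borel set $E$ let
\[
 \capa(E)=\sup\Big\{\int_EH_m(\psi):\ \psi\in C^\infty(X),\ \omega_\psi\succeq0,\ -1\le\psi\le0\Big\}.
\]
This set function is countably subadditive. By approximation it agrees on open sets with the capacity of \cite{KN}. So \cite[Propositions 3.2 and 3.6]{KN} give $\capa(X)<\infty$ and, for open $E$,
\begin{equation}\label{volcap}
 \int_E\omega^n\le C_\tau\capa(E)^\tau,\qquad1<\tau<n/(n-m).
\end{equation}

\begin{prop}\label{block}
Let $L\geq1$, $\delta\geq e^{-L}$, and let $g\in C^\infty(X)$ satisfy $0\le g\le e^L$ and $\int_Xg\,\omega^n\le\delta$. Put $\Lambda=C_0(\delta L^{m-1})^{1/m}$, where $C_0=C_0(X,\omega)$ is large. Then there is a smooth $v\le0$ with
\[
 \Lambda\omega+dd^cv\succeq0,\qquad\sigma(\Lambda\omega+dd^cv)\geq g .
\]
Moreover $\tilde v=(-v-\Lambda)_+$ satisfies, for $s>n/m$ and $t>0$,
\[
 \tilde v\le C_s\|g\|_s^{1/m},\qquad\capa(\tilde v>t)\le C\delta t^{-m}.
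\]
\end{prop}

\begin{proof}
By dilating coordinates, we find at each point a chart $\bar B$ in which a constant multiple of $\omega$ satisfies \eqref{flat}. This multiple affects only the constants. Finitely many of the balls $B_{1/4}$ cover $X$. By a partition of unity, \eqref{garding} and subadditivity of the capacity, we may assume that $g$ is supported in one of them.

Let $\kappa^m=C\delta(2L)^{m-1}$. Then $g/\kappa^m$ satisfies \eqref{data} with $2L$ in place of $L$. Let $w$ and $u=w-\rho$ be the corresponding functions of Section~\ref{S2}. Put $\chi=C_3(|z|^2-1/3)$. By Theorem~\ref{key}, for a uniform $C_3$ we have $\chi<w-1$ on $\partial B_{1/2}$ and $\chi>w+1$ outside $B_{2/3}$. Let $\hat w=w$ in $B_{1/2}$ and $\hat w=\max_1(w,\chi)$ in $B\setminus B_{1/2}$. This function is smooth and $dd^c\hat w\succeq0$.

The function $v_0=\hat w-\chi$ is supported in $\bar B_{2/3}$, and we extend it by zero to $X$. In $B$ we have $u-C\le v_0\le C$ and $C\omega+dd^cv_0\geq dd^c\hat w$. Thus $v=\kappa(v_0-\sup v_0)$ has the first two properties, and $\tilde v\le\kappa|u|\mathbf 1_{B_{2/3}}$. The bound for $\tilde v$ follows from Lemma~\ref{mass}(iii). If $\psi$ is a competitor for the capacity, then Lemma~\ref{mass}(ii) applies to $(\psi+C\rho)/(1+C)$. It gives $\capa(\tilde v>t)\le C(2L)^{1-m}(\kappa/t)^m\le C\delta t^{-m}$.
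\end{proof}

Fix $f$ as in Theorem~A. From now on, until the examples, constants may depend on $f$. Put $F_i=\int_{\{\log f>2^i\}}f\omega^n$. The hypothesis gives $\sum_{i\geq1}i^b2^{i(m-1)}F_i<\infty$. Since $b>m-1$, H\"older's inequality yields
\begin{equation}\label{sum}
 \sum_{i\geq0}\big(2^{i(m-1)}F_i\big)^{1/m}<\infty .
\end{equation}
This is the only property of $f$ needed for existence. For $j\geq0$ choose smooth $f_j$ with
\[
 0<f_j\le2e^{2^j},\qquad\|f_j-\min(f,e^{2^j})\|_{j+1}\le e^{-2^j}.
\]
Then $f_j\to f$ in $L^1$, and $(f_j)$ is bounded in $L^p$ if $f\in L^p$. Put $g_0=f_0$ and $g_i=\big((f_i-f_{i-1})^2+e^{-2^{i+1}}\big)^{1/2}$. These functions are smooth, and
\begin{equation}\label{major}
 f_j\le\sum_{i\le j}g_i,\qquad|f-f_j|\le\sum_{i>j}g_i\quad\text{a.e.}
\end{equation}
Proposition~\ref{block} applies to $g_i$ with $L_i=2^{i+2}$, $\delta_0=C$ and $\delta_i=F_{i-1}+Ce^{-2^{i-1}}$. It gives functions $v_i$ and numbers $\Lambda_i$, and $\sum\Lambda_i<\infty$ by \eqref{sum}. Choose $\lambda_i\to\infty$ with $0<\lambda_i\le i+1$ and $\sum\lambda_i\Lambda_i\le1/2$. The smooth functions $v^J=-1+\sum_{i\le J}\lambda_iv_i$ satisfy
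\begin{equation}\label{vJ}
 \tfrac12\omega+dd^cv^J\succeq0,\qquad\sigma\big(\tfrac12\omega+dd^cv^J\big)\geq\sum_{i\le J}\lambda_i^mg_i .
\end{equation}
They decrease to a function $v\le-1$.

\begin{lem}\label{energy}
The function $v$ is $(\omega,m)$-subharmonic. There is $C$ such that
\[
 \int_X|v|\,\omega_\vp^k\wedge\omega^{n-k}\le C,\qquad0\le k\le m-1,
\]
for all smooth $(\omega,m)$-subharmonic $\vp$ with $v\le\vp\le1$. The same is true after subtracting a positive constant from $v$.
\end{lem}

\begin{proof}
We have $|v|\le C+\sum\lambda_i\tilde v_i$ and $\tilde v_i\le Ce^{L_i}$. So $C+\sum_{i<j}\lambda_i\tilde v_i\le T_j/2$, where $T_j=C'\exp(2^{j+3})$. For $t\geq T_j$ the set $\{|v|\geq t\}$ is covered by the sets $\{\lambda_i\tilde v_i>c\,t\,2^{-(i-j)/2m}\}$, $i\geq j$, with a small $c=c(m)$. Hence
\[
 t^m\capa(|v|\geq t)\le C\sum_{i\geq j}2^{(i-j)/2}\lambda_i^m\delta_i .
\]
Integrate against $dt/t$ over $[T_j,T_{j+1}]$ and sum over $j$. As $m\geq2$, this gives
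\begin{equation}\label{choquet}
 \int_{T_0}^\infty t^{m-1}\capa(|v|\geq t)\,dt\le C\sum_i2^i\lambda_i^m\delta_i\le C\sum_i(\lambda_i\Lambda_i)^m<\infty .
\end{equation}
In particular $v\not\equiv-\infty$, so $v$ is $(\omega,m)$-subharmonic.

For $t\geq1$ the function $\psi=(\max_1(\vp,-3t)-1)/4t$ is a competitor for the capacity. On the open set $\{\vp>-2t\}$ we have $\omega_\psi=\frac1{4t}\omega_\vp+(1-\frac1{4t})\omega$, so $\omega_\vp^k\wedge\omega^{n-k}\le Ct^kH_m(\psi)$ there. Thus the integral over $\{t\le|v|<2t\}$ is at most $Ct^m\capa(|v|\geq t)$. Sum over $t=1,2,4,\dots$ and use \eqref{choquet}.
\end{proof}

\subsection{Stability and existence}

The following stability estimate is a variant of B\l ocki's local argument for the uniform bound \cite{Bl2}.

\begin{lem}\label{stab}
Let $\ve,K>0$. Let $\vp,\psi$ be smooth, with $\omega_\vp\succeq0$, $\omega_\psi\succeq\ve\omega$ and $\sigma(\omega_\vp)\le K+\sigma(\omega_\psi-\ve\omega)$. Then
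\[
 \sup_X(\psi-\vp)\le\ve+C_{\ve,K}\|(\psi-\vp)_+\|_1 .
\]
\end{lem}

\begin{proof}
Let $S$ be the supremum. Take a chart $\bar B$ centered at a maximum point, in which $c\beta\le\omega\le C\beta$ with uniform constants and $c\le1$. Let $E=\{\psi-\vp\geq S-\ve\}\cap\bar B$. It suffices to bound $|E|$ from below in terms of $\ve$ and $K$. If $|E|$ is too small, \eqref{MAK} gives a plurisubharmonic $\phi$ with $-c\ve<\phi\le0$ and $\sigma(dd^c\phi)>K$ on $E$. The maximum of $\psi-\vp+\phi-c\ve|z|^2$ over $\bar B$ exceeds $S-c\ve$, so it is attained in $E\cap B$. At that point $\omega_\vp\geq(\omega_\psi-\ve\omega)+dd^c\phi$. By \eqref{garding} this contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \cite{Sz,Zh} there are smooth $(\omega,m)$-subharmonic $u_j$ and constants $c_j>0$ with $\sigma(\omega_{u_j})=c_jf_j$ and $\sup_Xu_j=0$.

\smallskip
{\bf The constants.} At a minimum point of $u_j-v^j$ we have $\omega_{u_j}\geq\omega_{v^j}$. So \eqref{major} and \eqref{vJ} give $c_j\geq\min_i\lambda_i^m>0$. By \eqref{garding},
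\[
 c_j^{1/m}\int_Xf_j^{1/m}\omega^n\le\int_X\omega^n+\int_Xu_j\,dd^c\omega^{n-1}\le C,
\]
so $(c_j)$ is also bounded from above. Along a subsequence $c_j\to c>0$ and $u_j\to u$ in $L^1$, where $u\le0$ is $(\omega,m)$-subharmonic. This proves (a).

\smallskip
{\bf Convergence relative to $v$.} Let $0<\ve\le1$. Since $\lambda_i\to\infty$, there is $K_\ve$ with $c_jf_j\le K_\ve+\ve^m\sum_{i\le J}\lambda_i^mg_i$ for all $J\geq j$. By \eqref{vJ}, Lemma~\ref{stab} applies with $\ve/2$ to $\vp=u_j$ and $\psi=(1-\ve)u_l+\ve v^J$. Thus
\begin{equation}\label{rel}
 \psi-u_j\le\ve+C_\ve\|(\psi-u_j)_+\|_1 .
\end{equation}
For $\ve=1$ this says $v^J\le u_j+C$ whenever $J\geq j$. Subtract this constant from $v$ and from all $v^J$; then \eqref{rel} remains valid. Now $v\le u_j$, and $\psi\le u_l$ for $J\geq l$. Letting $J\to\infty$ in \eqref{rel} we get
\[
 u_l-u_j\le2\ve|v|+C_\ve\|u_l-u_j\|_1 .
\]
Hence, along our subsequence, there are positive $\ve_j\to0$ with $|u_l-u_j|\le\ve_j|v|$ for $l\geq j$. In the limit
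\begin{equation}\label{near}
 v\le u,\qquad u_j+\ve_jv\le u,\qquad u+\ve_jv\le u_j .
\end{equation}
These inequalities hold almost everywhere, hence everywhere, since all terms are quasi-subharmonic.

\smallskip
{\bf Proof of (b).} Let $\vp_l$ decrease to $u$, and fix $j$. The upper semicontinuous functions $\vp_l+\ve_jv-u_j$ decrease to a nonpositive limit. By Dini's lemma and \eqref{near}, for large $l$,
\[
 v\le\vp_l\le1,\qquad|\vp_l-u_j|\le2\ve_j|v| .
\]
Put $\gamma_s=s\omega_{\vp_l}+(1-s)\omega_{u_j}$. For $\chi\in C^\infty(X)$,
\[
 \int_X\chi\big(H_m(\vp_l)-H_m(u_j)\big)=m\int_0^1\!\!\int_X(\vp_l-u_j)\,dd^c\big(\chi\gamma_s^{m-1}\wedge\omega^{n-m}\big)\,ds .
\]
Since $d\gamma_s=d\omega$, the last form is a sum of terms $\gamma_s^k\wedge T_k$, $k\le m-1$, where $T_k$ depends only on $\chi$ and $\omega$. By \eqref{KN} and Lemma~\ref{energy} the right hand side is at most $C_\chi\ve_j$ in absolute value. Let $l\to\infty$ and then $j\to\infty$.

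\smallskip
{\bf Integrability.} Let $f\in L^p$, $1<p\le n/m$. We may assume $nm/(n-m)\le q<nmp/(n-mp)$. It is enough to bound $\|u_j\|_q$ uniformly. The function $h=c_jf_j$ satisfies $\|h\|_p\le C$. Take a smooth partition of unity $(\theta_i)_{i\geq0}$ on $\mathbb R$, with $\theta_0$ supported in $(-\infty,1)$ and $\theta_i$ in $(i-1,i+1)$. Then $h$ is the finite sum of the functions $h_i=h\,\theta_i(\log h)$, and for $s>n/m$
\[
 h_i\le e^{i+1},\qquad\int_Xh_i\,\omega^n\le Ce^{-(p-1)i},\qquad\|h_i\|_s\le Ce^{(1-p/s)i}.
\]
Apply Proposition~\ref{block} to each nonzero $h_i$ with $L=p(i+1)$ and $\delta=Ce^{-(p-1)i}$. We get functions $w_i$ and exponentially decaying numbers $\Lambda_i'$. Fix $I$, independent of $j$, with $\sum_{i>I}\Lambda_i'\le1/2$. Lemma~\ref{stab} with $\ve=1/2$ and $\psi=\sum_{i>I}w_i$ gives $|u_j|\le C+\sum_{i>I}\tilde w_i$. By \eqref{volcap}, and since $q>m\tau$,
\[
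 \int_X\tilde w_i^q\,\omega^n\le Ce^{-(p-1)\tau i}\,\|\tilde w_i\|_\infty^{q-m\tau}\le Ce^{\alpha i},\qquad
 \alpha=\Big(1-\frac ps\Big)\Big(\frac qm-\tau\Big)-(p-1)\tau .
\]
As $s\to n/m$ and $\tau\to n/(n-m)$, the number $\alpha$ tends to $q(n-mp)/nm-p<0$. So $\sum\|\tilde w_i\|_q\le C$ for suitable $s$ and $\tau$.
\end{proof}

We next characterize the constant.

\begin{defn}\label{subs}
Let $0\le g\in L^1$. An $(\omega,m)$-subharmonic function $u$ is a subsolution for $g$ if, in the sense of distributions,
\[
 \omega_u\wedge\gamma^{m-1}\wedge\omega^{n-m}\geq g^{\frac1m}\sigma(\gamma)^{1-\frac1m}\omega^n
\]
for every smooth $\gamma\in\Gamma_m(\omega)$.
\end{defn}

By \eqref{garding}, a function satisfying (a) is a subsolution for $cf$. Let $\vp$ be smooth and $(\omega,m)$-subharmonic, with $h=\sigma(\omega_\vp)>0$. The form $\omega_\vp^{m-1}\wedge\omega^{n-m}$ is strictly positive. By Gauduchon's theorem \cite{Gau} there is a smooth $W>0$ such that $T=W\omega_\vp^{m-1}\wedge\omega^{n-m}$ satisfies $dd^cT=0$ and $\int_X\omega\wedge T=1$. Put $\mu_\vp=Wh^{1-1/m}\omega^n$. Since $\int_X\omega_u\wedge T=1$ for every $u$,
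\begin{equation}\label{dual}
 \int_Xh^{1/m}d\mu_\vp=1,\qquad\int_Xg^{1/m}d\mu_\vp\le1\ \text{ if $g$ has a subsolution.}
\end{equation}

\begin{prop}\label{const}
The constant $c$ constructed above is the largest one for which $cf$ has a subsolution.
\end{prop}

\begin{proof}
Suppose that $c'f$ has a subsolution. The function $v_i/\Lambda_i$ is a subsolution for $g_i/\Lambda_i^m$. By \eqref{major} and \eqref{dual},
\[
 c_j^{-1/m}=\int_Xf_j^{1/m}d\mu_{u_j}\le(c')^{-1/m}+\sum_{i>j}\Lambda_i .
\]
Letting $j\to\infty$ we get $c\geq c'$.
\end{proof}

\begin{rem}\rm
For $p<n/m$ the exponent $nmp/(n-mp)$ cannot be increased. Let $f=|z|^{-\theta}$ near a point, with $2m<\theta<2n/p$. Definition~\ref{subs} with $\gamma=\omega$ gives $\Delta_\omega u\geq c'|z|^{-\theta/m}-C$. Hence $u\le C-c''|z|^{2-\theta/m}$, and $u\notin L^q$ for $q=2nm/(\theta-2m)$.
\end{rem}

\subsection{Optimality of the exponent $m-1$}

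Let $S$ be the shift $(\xi_1,\dots,\xi_{n-1})\mapsto(\xi_2,\dots,\xi_{n-1},0)$ of $\bC^{n-1}$. The matrix
\[
 \mathsf M=(I+3S)^T(I+3S)\in SL(n-1,\bZ)
\]
is positive definite. If $\xi_1=0$, then $|S\xi|=|\xi|$, so $\langle\mathsf M\xi,\xi\rangle\geq4|\xi|^2$. By the spectral theorem and Jensen's inequality,
\begin{equation}\label{expand}
 |\mathsf M^s\xi|^2\geq16^s|\xi|^2\qquad(\xi_1=0,\ s\geq1).
\end{equation}
Let $E=\bC/\bZ[i]$, and let $X$ be the quotient of $\bC\times E^{n-1}$ by the maps
\[
 (\zeta,z)\mapsto(\zeta+i,z),\qquad(\zeta,z)\mapsto(\zeta+1,\mathsf Mz).
\]
It is a compact torus bundle over $E$. With $s=\operatorname{Re}\zeta$, the metric $\omega=|d\zeta|^2+|\mathsf M^{-s}dz|^2$ descends to $X$. Its volume form is a constant multiple of the Lebesgue measure.

Write $z=(z'',z')\in E^{n-m}\times E^{m-1}$. Fix a cut-off function $0\le\theta\le1$ with compact support in $(0,1)\times[0,2)$, equal to $1$ on $[\frac13,\frac23]\times[0,1]$. For $L\geq3$ define a smooth function on $X$ by
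\[
 f_L=1+e^{2(m-1)L}\,\theta(s,e^L|z'|)\qquad(0\le s\le1).
\]
Then $\int_Xf_L\omega^n\le C$. Let $\vp_L$ be the smooth solution of $\sigma(\omega_{\vp_L})=c_Lf_L$ with $\sup_X\vp_L=0$.

\begin{prop}\label{collapse}
$c_L\le C(\log L)^{2m}L^{1-m}$.
\end{prop}

For comparison, Proposition~\ref{block} and \eqref{dual} give $c_L\geq C^{-1}L^{1-m}$.

\begin{proof}
{\bf Step 1: reduction to dimension $m$.} Lift $\vp_L$ to $\bC\times E^{n-1}$ and average it over the translations in $z''$ and in $\operatorname{Im}\zeta$. These are holomorphic isometries. By concavity, the resulting function $U(s,z')\le0$ satisfies $\omega_U\succeq0$, and
\begin{equation}\label{tube}
 \sigma(\omega_U)\geq c_Le^{2(m-1)L}\quad\text{for }\tfrac13\le s\le\tfrac23,\ |z'|\le e^{-L}.
\end{equation}
Let $\omega'=|d\zeta|^2+\omega_s'$ be the quotient metric on $\bC\times E^{m-1}$. The dual of $\omega_s'$ is the form $|\mathsf M^s(0,\xi')|^2$. As $m<n$, we may use \eqref{expand}, and so
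\begin{equation}\label{shrink}
 \omega_s'\le16^{-s}|dz'|^2\qquad(s\geq1).
\end{equation}
Let $\mu_1,\dots,\mu_m$ be the eigenvalues of $dd^cU$ with respect to $\omega'$. The eigenvalues of $\omega_U$ are the numbers $1+\mu_i$ together with $n-m$ ones. The sum of any $n-m+1$ entries of a vector in $\overline\Gamma_m$ is nonnegative, so $\mu_i\geq-n$. Thus $2n+\mu_i\geq\max(1,|1+\mu_i|)$, which gives
\begin{equation}\label{reduce}
 2n\omega'+dd^cU>0,\qquad(2n\omega'+dd^cU)^m\geq\sigma(\omega_U)\,(\omega')^m .
\end{equation}
In particular $U_{ss}\geq-8n$.

\smallskip
{\bf Step 2: a lower bound.} Lift $U$ to $z'\in\bC^{m-1}$, and let $u(s,t)\le0$ be its mean over the sphere $|z'|=e^t$. Put $R=\log L$. We claim that
\begin{equation}\label{depth}
 u(s,t)\geq-CR^2\qquad(0\le s\le1,\ -2L\le t\le0).
\end{equation}
The mean $\bar U(s)$ of $U(s,\cdot)$ over $E^{m-1}$ is $1$-periodic, because $\mathsf M$ preserves the Haar measure of $E^{n-1}$. Moreover $\bar U''\geq-8n$, and $\int_0^1\bar U\geq-C$ by the $L^1$ bound for $\vp_L$. Hence $\max U(R,\cdot)\geq\bar U(R)\geq-C$.

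By \eqref{shrink} and \eqref{reduce}, the function $\psi=L\big(U(R,\cdot)-\max U(R,\cdot)\big)$ satisfies $dd^c\psi\geq-2n|dz'|^2$ on $E^{m-1}$, and $\sup\psi=0$. So $\|\psi\|_1\le C$. The spherical mean of the plurisubharmonic function $\psi+2n|z'|^2$ is convex in $t$. It is at least $-C$ at $t=0$ and at most $C$ at $t=1$. It is therefore at least $-C(1+|t|)$ for $t\le0$. This shows that $u(R,t)\geq-C$ for $-2L\le t\le0$.

For such $t$ the convex function $s\mapsto u(s,t)+4n(s-R)^2$ is at least $-C$ at $R$ and at most $4n$ at $R+1$. So it is at least $-CR$ on $[0,1]$, and \eqref{depth} follows.

\smallskip
{\bf Step 3: the mass in the tube.} By \eqref{reduce}, $U+C(s^2+|z'|^2)$ is plurisubharmonic for $0\le s\le1$. On the set in \eqref{tube} its complex Hessian has determinant at least $C^{-1}c_Le^{2(m-1)L}$. By concavity of $\det^{1/m}$, both facts survive averaging over unitary rotations of $z'$. The average is
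\[
 V(s,t)=u(s,t)+C(s^2+e^{2t}),\qquad t=\log|z'| .
\]
So $V$ is convex in $(s,t)$ and nondecreasing in $t$. Up to a positive constant factor, the determinant of its complex Hessian equals $e^{-2(m-1)t}V_t^{m-2}\det D^2V$. Consequently
\[
 c_L\le C\,V_t^{m-2}\det D^2V\quad\text{on }\Omega=[\tfrac13,\tfrac23]\times[-L-1,-L].
\]
By \eqref{depth}, $|V|\le CR^2$ on $[0,1]\times[-2L,0]$. Convexity gives $|V_s|\le CR^2$ and $0\le V_t\le CR^2/L$ on $\Omega$. Since $\int_\Omega\det D^2V=|\nabla V(\Omega)|\le CR^4/L$, integration over $\Omega$ yields
\[
 c_L\le C(R^2/L)^{m-2}\,R^4/L=CR^{2m}L^{1-m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $L_i=\exp(2^i)$ and $h_i=c_{L_i}f_{L_i}=\sigma(\omega_{\vp_{L_i}})$. By Proposition~\ref{collapse},
\[
 0<h_i\le Ce^{2mL_i},\qquad\int_Xh_i\,\omega^n\le C\,2^{2mi}L_i^{1-m}.
\]
Put $f=\sum_{i\geq1}i\,h_i$, so that $f\le2\sup_ii^3h_i$. The quotient $\Psi_b(t)/t$ is increasing for large $t$. Hence
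\[
 \int_X\Psi_b(f)\,\omega^n\le C+C\sum_ii^3L_i^{m-1}2^{bi}\int_Xh_i\,\omega^n\le C+C\sum_ii^32^{(b+2m)i},
\]
which is finite for $b<-2m$.

Suppose that $cf$ has a subsolution, as it does when (a) holds. Since $cf\geq c\,i\,h_i$, \eqref{dual} with $\vp=\vp_{L_i}$ gives $c\,i\le1$ for all $i$. This is impossible for $c>0$. Finally, let $u\not\equiv-\infty$ be an upper semicontinuous viscosity subsolution. At a maximum point of $u-\vp_{L_i}$ we get $h_i\geq cf\geq c\,i\,h_i$, which leads to the same contradiction.
\end{proof}

\end{document}
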